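\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\EC}{\mathbb{C}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\cMR}{\overline{\mathcal{R}}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\idd}{\sqrt{-1}\,\partial\overline\partial}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\SO}{$(S,\omega_0)$}

\title{A Short Proof that Geodesics of K\"ahler Potentials Preserve Convexity on Complex Affine Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Hu proved that, on a compact complex affine manifold with a constant coefficient K\"ahler metric $\omega_0$, weak geodesics preserve \SO-convexity together with its modulus. We derive this theorem, and its version over a bounded planar domain, from one application of the comparison principle. The reason is that if $u(\tau,z)$ solves the homogeneous complex Monge--Amp\`ere equation, then so does $u(\tau,z+h)+u(\tau,z-h)$ as a function of $(\tau,z,h)$. The proof needs no regularity of the solution beyond continuity.
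\end{abstract}

\section{Introduction}

Which conditions on two K\"ahler potentials prevent the metrics along the geodesic between them from degenerating? On complex affine manifolds, Hu \cite{Hu} found a sufficient condition, \SO-convexity, and proved that it passes from the endpoints to the whole geodesic. His proof differentiates the equation twice. Since geodesics are not smooth enough for this, it also requires a new elliptic perturbation and an existence theory for it.

In this paper we prove Hu's theorem by working with second order differences in place of second order derivatives, and by treating the increment as an additional complex variable. Convexity then becomes an inequality between a plurisubharmonic function and a solution of the homogeneous complex Monge--Amp\`ere equation.

Section \ref{sec:background} recalls the Dirichlet problems and earlier work; section \ref{sec:results} states the results; section \ref{sec:structure} outlines the proof; section \ref{sec:convention} lists the facts from pluripotential theory that we use.

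\subsection{Background}\label{sec:background}

Let $(V,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, and let
\begin{align}
\MH=\{\varphi\in C^\infty(V)\mid \omega_0+\idd\varphi>0\}.
\end{align}
Write $\MS=\{\tau\in\EC\mid 0\le\Ree\tau\le1\}$, and let $\Omega_0$ be the pull-back of $\omega_0$ to $\EC\times V$. By the work of Mabuchi, Semmes and Donaldson \cite{Mabuchi,Semmes,Donaldson}, geodesics in $\MH$ are governed by the following problem.

\begin{problem}[Geodesics]\label{prob:geodesic}
Given $\varphi_0,\varphi_1\in\MH$, find $\Phi\in C^0(\MS\times V)$, independent of $\operatorname{Im}\tau$, such that $\Phi(0,\ast)=\varphi_0$, $\Phi(1,\ast)=\varphi_1$ and, in the interior,
\begin{align}\label{eq:HCMA}
\Omega_0+\idd\Phi\ge0,\qquad(\Omega_0+\idd\Phi)^{n+1}=0.
\end{align}
\end{problem}

The curve $\varphi_t=\Phi(t,\ast)$, $t\in[0,1]$, is the (weak) geodesic connecting $\varphi_0$ and $\varphi_1$. The same equation can be posed over a bounded domain $\MR\subset\EC$.

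\begin{problem}[The Dirichlet Problem on a Product Space]\label{prob:product}
Given $F\in C^0(\partial\MR\times V)$, find $\Phi\in C^0(\cMR\times V)$ which satisfies \eqref{eq:HCMA} in $\MR\times V$ and equals $F$ on $\partial\MR\times V$.
\end{problem}

Problem \ref{prob:geodesic} has a unique solution, of class $C^{1,1}$. So does Problem \ref{prob:product} when $\partial\MR$ and $F$ are smooth and each $F(\tau,\ast)$ lies in $\MH$ \cite{Chen,Blocki,CTW}. The solution need not be $C^2$ \cite{DL}, and the forms $\omega_0+\idd[\Phi(\tau,\ast)]$ may degenerate. Degenerate examples were given by Ross and Witt Nystr\"om \cite{RWN} over a disc, and recently by Xiao and Yao \cite{XY} for geodesics on every compact K\"ahler manifold. In the other direction, Guan and Phong \cite{GP} obtained maximum rank results under a convexity hypothesis, and geodesics with small endpoints were shown to be non-degenerate in \cite{CFH,HuLower}.

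The theorems of this paper, for smooth and strictly convex boundary values, are due to Hu \cite{Hu}. He perturbs \eqref{eq:HCMA} and proves a differential inequality for traces of powers of a matrix formed from $\Phi_{\alpha\beta}$ and $\Phi_{\alpha\overline\beta}$. He then solves the perturbed equation by $C^{2,\alpha}$ estimates and the method of continuity. A shorter matrix computation, for $C^4$ solutions of the non-degenerate equation, appears in \cite[Section 2.1]{CHS}.

Closely related results belong to complex interpolation. Building on \cite{AW,Slod86}, Berndtsson, Cordero-Erausquin, Klartag and Rubinstein \cite{BCKR} treated fiberwise convex boundary values on the product of a circle with $\EC^n$, under a growth condition. They showed that the Perron envelope over the disc is fiberwise convex, by constructing holomorphic discs along which it is harmonic. S{\l}odkowski \cite{Slod90} showed that harmonic interpolation of quasinorms preserves convexity and uniform convexity. We use neither these results nor extremal discs.

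\subsection{Notation and Main Results}\label{sec:results}

From now on, $V$ has an atlas whose transition maps are complex affine, and
$\omega_0=\sqrt{-1}\,b_{\alpha\overline\beta}\,dz^\alpha\wedge\overline{dz^\beta}$
has constant coefficients in each chart of this atlas. We fix a section $S=S_{\alpha\beta}\,dz^\alpha\otimes dz^\beta$ of $T^\ast_{2,0}(V)$ which is constant in the same sense.

\begin{definition}[Modulus of \SO-Convexity, \cite{Hu}]\label{def:convex}
We call $\varphi\in C^0(V)$ \SO-convex of modulus $\ge\mu$ when
\begin{align}\label{eq:def}
\varphi+(1-\mu)b_{\alpha\overline\beta}z^\alpha\overline{z^\beta}+\Ree(S_{\alpha\beta}z^\alpha z^\beta)
\end{align}
is locally convex in each affine chart. If the convexity is strict, the modulus is said to be $>\mu$.
\end{definition}

\begin{theorem}[Convexity along Geodesics]\label{thm:geodesic}
Let $\mu\ge0$, and let $\varphi_0,\varphi_1\in\MH$ be \SO-convex of modulus $\ge\mu$. Then every $\varphi_t$ on the geodesic connecting them is \SO-convex of modulus $\ge\mu$, and
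\begin{align}
\omega_0+\idd\varphi_t\ge\mu\omega_0
\end{align}
in the sense of currents.
\end{theorem}

This follows from the next theorem, applied to an annulus.

\begin{theorem}[Convexity on a Product Space]\label{thm:product}
Let $\mu\ge0$, and let $\Phi$ solve Problem \ref{prob:product}. Suppose that $F(\tau,\ast)$ is \SO-convex of modulus $\ge\mu$ for every $\tau\in\partial\MR$. Then, for every $\tau\in\MR$, the function $\Phi(\tau,\ast)$ is \SO-convex of modulus $\ge\mu$, and
\begin{align}\label{eq:lower}
\omega_0+\idd[\Phi(\tau,\ast)]\ge\mu\omega_0
\end{align}
in the sense of currents.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{Hu}. The conclusions are the same, while \cite{Hu} assumes in addition that $\mu>0$, that the boundary modulus is $>\mu$, and that $\partial\MR$ and $F$ are smooth.

\subsection{Structure of the Paper}\label{sec:structure}

In section \ref{sec:equation}, we show that the average $U$ of $u(\tau,z+h)$ and $u(\tau,z-h)$ solves the homogeneous equation in $2n+1$ variables whenever $u$ solves it in $n+1$ variables.

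In section \ref{sec:estimate}, we compare $U$ with a plurisubharmonic function and obtain the convexity estimate on $\MR\times\EC^n$.

In section \ref{sec:proofs}, we deduce the two theorems by lifting to the universal cover of $V$.

The general plan, a maximum principle in doubled variables, is that of Korevaar's concavity maximum principle \cite{Korevaar}. Averages of two translates with a \emph{fixed} increment go back to Bedford and Taylor \cite{BT}, who used them as subsolutions to bound second derivatives from above. Once the increment is a variable, the average is a solution, and this gives a bound from below.

\subsection{A Convention for Weak Solutions}\label{sec:convention}

Wedge products are understood in the sense of Bedford and Taylor: $\idd v\wedge T=\idd(vT)$ for a continuous plurisubharmonic (PSH) function $v$ and a closed positive current $T$. For continuous PSH functions $v_1,\dots,v_k$, the product $\idd v_1\wedge\dots\wedge\idd v_k$ is symmetric and multilinear in the $v_j$, and it is weakly continuous under locally uniform convergence. When the complex Hessians are bounded, it agrees with the pointwise product almost everywhere. See \cite[Section 2]{BT} or \cite[Chapter III, \S3]{Demailly}.

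Apart from these rules, we need only the principle that gives uniqueness in the Dirichlet problem.

\medskip
\noindent\textbf{Comparison Principle} \cite[Theorem A]{BT}\textbf{.}
\emph{Let $D\subset\EC^N$ be a bounded open set, and let $v,w\in C^0(\overline D)$ be PSH in $D$. If $(\idd v)^N=0$ in $D$ and $w\le v$ on $\partial D$, then $w\le v$ in $D$.}

\section{An Equation for Averages of Translates}\label{sec:equation}

The following lemma is a local form of the familiar fact that two geodesics add up to a geodesic on the product manifold.

\begin{lemma}[Doubling the Fiber]\label{lem:double}
Let $u$ be a continuous PSH function on $\MR\times\EC^n$ with $(\idd u)^{n+1}=0$. Then
\begin{align}\label{eq:U}
U(\tau,z,h)=\tfrac12\big[u(\tau,z+h)+u(\tau,z-h)\big]
\end{align}
is PSH on $\MR\times\EC^n\times\EC^n$, and $(\idd U)^{2n+1}=0$.
\end{lemma}

\begin{proof}
Let $p_\pm(\tau,z,h)=(\tau,z\pm h)$ and $T_\pm=\idd(u\circ p_\pm)$. The maps $p_\pm$ are complex linear, so $T_\pm\ge0$ and $2\idd U=T_++T_-\ge0$.

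Suppose first that $u$ is locally $C^{1,1}$, which is the case considered in \cite{Hu}. The complex Hessian of $u$ has rank at most $n$ almost everywhere, and hence so do its pull-backs $T_+$ and $T_-$. Their sum has rank at most $2n$, so its $(2n+1)$-st power vanishes.

For continuous $u$, the same count is made with currents. Let $u_j\to u$ be local mollifications. For a test form $\chi$ of bidegree $(n,n)$, the fiber integral $(p_\pm)_\ast\chi$ is a test function, so
\begin{align}
\int T_\pm^{n+1}\wedge\chi=\lim_{j\to\infty}\int\big((p_\pm)_\ast\chi\big)\,(\idd u_j)^{n+1}=0.
\end{align}
Every term in the binomial expansion of $(T_++T_-)^{2n+1}$ contains $T_+^{n+1}$ or $T_-^{n+1}$ as a factor, and therefore vanishes.
\end{proof}

\section{The Convexity Estimate}\label{sec:estimate}

Fix $\mu\ge0$ and a constant complex matrix $(S_{\alpha\beta})$, and set
\begin{align}\label{eq:Q}
Q(z)=(1-\mu)|z|^2+\Ree(S_{\alpha\beta}z^\alpha z^\beta),\qquad z\in\EC^n.
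\end{align}
For a function $f$ of $z$, write
\begin{align}
\delta_hf(z)=\tfrac12\big[f(z+h)+f(z-h)\big]-f(z).
\end{align}
A continuous $f$ is convex if and only if $\delta_hf(z)\ge0$ for all $z$ and $h$. Since $Q$ is a real quadratic form, $\delta_hQ=Q(h)$.

\begin{proposition}[Preservation of Convexity on $\EC^n$]\label{prop:main}
Let $\Phi$ be bounded and continuous on $\cMR\times\EC^n$. Suppose that $u=\Phi+|z|^2$ is PSH and satisfies $(\idd u)^{n+1}=0$ in $\MR\times\EC^n$. If $\Phi(\tau,\ast)+Q$ is convex for every $\tau\in\partial\MR$, then it is convex for every $\tau\in\MR$.
\end{proposition}

\begin{proof}
After adding a constant, we may assume $0\le\Phi\le M$. Define $U$ by \eqref{eq:U}, so that $U\ge|z|^2+|h|^2$, and let
\begin{align}\label{eq:w}
w(\tau,z,h)=u(\tau,z)+\mu|h|^2-\Ree(S_{\alpha\beta}h^\alpha h^\beta).
\end{align}
The function $w$ is PSH in $(\tau,z,h)$, because $\mu\ge0$ and the last term is pluriharmonic. Moreover,
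\begin{align}\label{eq:difference}
U-w=\delta_h\Phi+Q(h)=\delta_h(\Phi+Q).
\end{align}
Thus $U\ge w$ for $\tau\in\partial\MR$, and we must prove the same for $\tau\in\MR$.

We have $|\delta_h\Phi|\le M$. At any $\tau\in\partial\MR$, \eqref{eq:difference} therefore gives $Q(h)\ge-M$ for all $h$. Using \eqref{eq:difference} again, we get
\begin{align}\label{eq:crude}
U-w\ge-2M\qquad\text{on }\cMR\times\EC^{2n}.
\end{align}
Let $\epsilon>0$, let $r^2>2M/\epsilon$, and put $D=\MR\times\{|z|^2+|h|^2<r^2\}$. On $\partial D$,
\begin{align}
(1+\epsilon)U-w\ \ge\ (U-w)+\epsilon\big(|z|^2+|h|^2\big)\ \ge\ 0.
\end{align}
Here the last inequality follows from the hypothesis where $\tau\in\partial\MR$, and from \eqref{eq:crude} where $|z|^2+|h|^2=r^2$. By Lemma \ref{lem:double}, the comparison principle applies with $v=(1+\epsilon)U$. It gives $(1+\epsilon)U\ge w$ in $D$. Letting $r\to\infty$ and then $\epsilon\to0$, we obtain $U\ge w$ on $\MR\times\EC^{2n}$.
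\end{proof}

\section{Estimates on Complex Affine Manifolds}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:product}]
The Christoffel symbols of $\omega_0$ vanish in the affine charts. Hence the metric is flat, and the complex structure, $\omega_0$ and $S$ are parallel. The metric is complete because $V$ is compact. A complete, simply connected, flat manifold is isometric to Euclidean space \cite[Chapter 8, Theorem 4.1]{doCarmo}. We may therefore identify the universal cover of $V$ with $\EC^n$, in such a way that $\omega_0$ lifts to $\idd|z|^2$ and $S$ lifts to a constant matrix.

The coordinates of this $\EC^n$ and those of any affine chart have parallel differentials, so locally they differ by a complex affine map. Such a change of coordinates alters \eqref{eq:def} only by a real affine function. Since convexity is a local property, a function $\varphi\in C^0(V)$ is \SO-convex of modulus $\ge\mu$ exactly when the sum of its lift and $Q$ is convex on $\EC^n$.

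The lift of $\Phi$ is bounded, because $\cMR\times V$ is compact. By \eqref{eq:HCMA} and the assumption on $F$, it satisfies the hypotheses of Proposition \ref{prop:main}. So $\Phi(\tau,\ast)+Q$ is convex for every $\tau\in\MR$, which is the first assertion. Convex functions are PSH and $\idd Q=(1-\mu)\omega_0$, so \eqref{eq:lower} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geodesic}]
Let $\Phi$ solve Problem \ref{prob:geodesic}. Take $\MR=\{1<|\zeta|<e\}$ and $\Psi(\zeta,\ast)=\varphi_{\log|\zeta|}$. For any local branch of the logarithm, $\Psi(\zeta,\ast)=\Phi(\log\zeta,\ast)$. Hence $\Psi$ solves Problem \ref{prob:product}, with boundary values $\varphi_0$ and $\varphi_1$ on the two circles, and Theorem \ref{thm:product} applies.
\end{proof}

\begin{remark}[Maximum Rank]
Suppose that $\mu>0$ and $\Phi\in C^{1,1}$ in Theorem \ref{thm:product}. Then $\Omega_0+\idd\Phi$ has rank exactly $n$ almost everywhere: the rank is at least $n$ by \eqref{eq:lower}, and at most $n$ by \eqref{eq:HCMA}.
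\end{remark}

\begin{remark}[Different Moduli at the Endpoints]
If $\varphi_0$ and $\varphi_1$ are \SO-convex of moduli $\ge\mu_0>0$ and $\ge\mu_1>0$, then $\varphi_t$ is \SO-convex of modulus $\ge\mu_0^{1-t}\mu_1^t$. To see this, work on the annulus above and replace $\mu$ in \eqref{eq:Q} and \eqref{eq:w} by $\mu(\zeta)=\mu_0|\zeta|^a$, where $a=\log(\mu_1/\mu_0)$. The function $w$ is still PSH, because locally $\mu(\zeta)|h|^2=\mu_0|\zeta^{a/2}h|^2$. The bound $Q\ge-M$ still holds for every $\zeta$, because $\mu(\zeta)$ attains its maximum on $\partial\MR$. The rest of the proof is unchanged.
\end{remark}

\end{document}
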